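\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\title[Products of translates by direct counting]{A direct counting proof of the near-quadratic bound for products of translates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Roche-Newton proved that every finite set $A$ of at least two real numbers contains elements $a,a'$ with
$$|(A-a)(A-a')| \gg \frac{|A|^2}{\log |A|}.$$
This note gives a proof from first principles. The key estimate, a bound for the number of collinear triples in $A\times A$, is obtained by one direct count. The count uses no incidence theorem, no bound for rich lines and no dyadic decomposition, and degenerate solutions need no separate treatment. It also applies to sets of complex numbers.
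\end{abstract}

\maketitle

\section{Introduction}

This note concerns a problem of sum-product type. For a finite set $A$ of numbers and $a,a'\in A$, write
$$(A-a)(A-a'):=\{(b-a)(c-a'):b,c\in A\}.$$
This set has at most $|A|^2$ elements, and the question is how close to that size a good choice of $a$ and $a'$ must bring it. For the larger set $(A-A)(A-A)$, Roche-Newton and Rudnev \cite{RR} used the work of Guth and Katz \cite{GK} to obtain\footnote{We write $X\ll Y$, or $Y\gg X$, if $X\le CY$ for an absolute constant $C$. Logarithms are natural, and $A$ is always a finite set of size $n\ge2$.}
$$|(A-A)(A-A)|\gg \frac{|A|^2}{\log|A|}.$$
Roche-Newton \cite{RN} then showed that two of the four variables can be fixed. Our purpose is to give a simpler proof of his theorem.

\begin{theorem}[Roche-Newton]\label{main}
Every finite set $A\subset\mathbb R$ with $|A|\ge2$ contains elements $a,a'$ for which
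$$|(A-a)(A-a')|\gg\frac{|A|^2}{\log|A|}.$$
\end{theorem}

In \cite{RN}, the Cauchy--Schwarz inequality reduces the theorem to the fact that $A\times A$ contains $O(n^4\log n)$ collinear triples. We keep this short reduction. The substance lies in the bound for triples, which goes back to Elekes and Ruzsa \cite{ER} and also appears in work of Jones \cite{J}. Its usual proof applies the Szemer\'edi--Trotter Theorem \cite{SzT} to show that $O(n^4/k^3)$ lines contain $k$ or more points of $A\times A$, and then sums over dyadic values of $k$. Lewko \cite{L} and Miao and Xie \cite{MX} have recently found polynomial proofs of the Szemer\'edi--Trotter Theorem which extend to positive characteristic. An analogue of Theorem \ref{main} for prime fields is deduced in \cite{MX}, again by way of rich lines.

The closest earlier argument to ours is the elementary proof of the bound $O(n^4/k^3)$ for Cartesian products; see Solymosi and Tardos \cite{SoT}, and Solymosi \cite{S} for a precursor. The method is sometimes called the method of lucky pairs \cite{RS}, and Fang, He and Zhu \cite{FHZ} have recently applied it to products of translates. Over the reals, one measures gaps between points by their positions in the ordering of $A$, so that the gaps along any line add up to $O(n)$. One then fixes $k$, chooses a threshold of order $n/k$, shows that a positive proportion of the gaps on each $k$-rich line lie below the threshold, and double counts these gaps. The dyadic summation comes afterwards.

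We borrow the observation that the gaps add up to $O(n)$, and dispense with all the later stages. Each point on a line is assigned the gap that follows it, and \emph{a collinear triple is counted starting from the shortest of its three gaps}. That gap determines the line, and its length limits the number of choices for the other two points. We never need to know how many points a line contains. This way of counting is the contribution of the note; the orders of magnitude obtained were all known.

The whole proof of Theorem \ref{main} consists of Lemma \ref{energy} and the first paragraph of Section \ref{sec:proof}. The rest of the note recovers the other conclusions of \cite{RN}, namely the expander bound of Jones, the version with sums in place of differences, and the extension to $\mathbb C$. None of the cited results is used in the proofs.

\section{Energy bound}

\begin{lemma}\label{energy}
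For $A\subset\mathbb R$ of size $n\ge2$, let $Q(A)$ count the sextuples $(a,a',b,b',c,c')\in A^6$ satisfying
\begin{equation}\label{eq}
(b-a)(c'-a')=(c-a)(b'-a').
\end{equation}
Then $Q(A)\ll n^4\log n$.
\end{lemma}

\begin{proof}
Equation \eqref{eq} says exactly that the points $(a,a')$, $(b,b')$, $(c,c')$ of $A\times A$, which need not be distinct, are collinear.

Write $A=\{a_1<\dots<a_n\}$. Define the \emph{length} of an ordered pair of distinct points $(a_i,a_j)$, $(a_{i'},a_{j'})$ to be $|i-i'|+|j-j'|$. This is an integer between $1$ and $2n$. For $d\ge1$ the equation $|u|+|v|=d$ has $4d$ integer solutions, so
\begin{equation}\label{pairs}
\text{at most $4dn^2$ ordered pairs have length $d$.}
\end{equation}

Suppose that a line meets $A\times A$ in the points $p_1,\dots,p_k$, in this order, where $k\ge2$. Call the pairs
$$(p_1,p_2),\ \dots,\ (p_{k-1},p_k),\ (p_k,p_1)$$
the \emph{steps} of the line, so that exactly one step starts at each of these points. Each of the two indices is monotone along the line, so it moves by less than $n$ in total on the way out and by less than $n$ on the way back. The lengths of the steps therefore add up to less than $4n$, and so
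\begin{equation}\label{steps}
\text{a line has at most $4n/d$ steps of length at least $d$.}
\end{equation}

Every collinear triple lies on such a line. Choose one, consider its steps starting at the three entries of the triple, and let $d$ be the length of the shortest. Given $d$, there are $3$ choices for the position in the triple at which this step starts, and at most $4dn^2$ choices for the step itself, by \eqref{pairs}. The step determines both that entry and the line. Each of the other two entries starts a step of this line of length at least $d$, and so can be chosen in at most $4n/d$ ways, by \eqref{steps}. Hence
\[
Q(A)\le\sum_{d=1}^{2n}3\cdot4dn^2\cdot\Big(\frac{4n}{d}\Big)^2
=192\,n^4\sum_{d=1}^{2n}\frac1d\ll n^4\log n.\qedhere
\]
\end{proof}

As in \cite{RN}, the lemma yields the following result of Jones \cite{J}.

\begin{cor}\label{ratios}
If $A\subset\mathbb R$ has size $n\ge2$, then the set
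$$R:=\left\{\frac{b-a}{c-a}:a,b,c\in A,\ c\neq a\right\}$$
satisfies $|R|\gg n^2/\log n$.
\end{cor}

\begin{proof}
There are $n^2(n-1)$ admissible triples $(a,b,c)$, and two triples with the same ratio form a solution of \eqref{eq}. The Cauchy--Schwarz inequality gives $n^4(n-1)^2\le|R|\,Q(A)$, and we apply Lemma \ref{energy}.
\end{proof}

\subsection{Remark}
At the price of one more inequality, the constant can be much improved. Omit the return step $(p_k,p_1)$ of each line. The remaining lengths $d_1,\dots,d_{k-1}$ add up to less than $2n$, so H\"older's inequality gives
$$k(k-1)(k-2)\le(k-1)^3\le(2n)^2\sum_{i=1}^{k-1}d_i^{-2}.$$
There are at most $2dn^2$ unordered pairs of length $d$, and each is now used at most once. Summing over all lines, and adding at most $3n^4$ triples with a repeated point, we obtain
\begin{equation}\label{constant}
Q(A)\le 3n^4+8n^4\sum_{d=1}^{2n}\frac1d.
\end{equation}

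\section{Proof of Theorem \ref{main}}\label{sec:proof}

By averaging, there is a pair $(a,a')\in A^2$ which occurs in at most $Q(A)/n^2$ solutions of \eqref{eq}. Fix it, and let $r(x)$ be the number of pairs $(b,c')\in A^2$ with $(b-a)(c'-a')=x$. Then $\sum_x r(x)=n^2$ and $\sum_x r(x)^2\le Q(A)/n^2$. By the Cauchy--Schwarz inequality and Lemma \ref{energy},
\begin{equation}\label{CS}
|(A-a)(A-a')|\ge\frac{\big(\sum_x r(x)\big)^2}{\sum_x r(x)^2}\ge\frac{n^6}{Q(A)}\gg\frac{n^2}{\log n}.
\end{equation}
This proves the theorem. \qed

\subsection{Remarks}
Inserting \eqref{constant} into \eqref{CS} shows that the implied constant in Theorem \ref{main} can be taken to be $1/8-o(1)$ as $n\to\infty$.

To replace differences by sums, let $B=A\cup(-A)$. Equation \eqref{eq} has at most $Q(B)\ll n^4\log n$ solutions with $a,a'\in-A$ and $b,b',c,c'\in A$. Averaging over $(-A)^2$ in place of $A^2$ in the proof above, and then changing signs, we find $a,a'\in A$ with
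\begin{equation}\label{plus}
|(A+a)(A+a')|\gg\frac{n^2}{\log n}.
\end{equation}

\section{The complex setting}

The ordering of $\mathbb R$ served only to define lengths and steps satisfying \eqref{pairs} and \eqref{steps}. Over $\mathbb C$ we step to a nearest neighbour instead. The use of nearest neighbours, and of the bounded overlap of the corresponding discs, is taken from \cite{S} and \cite{SoT}.

\begin{theorem}
Lemma \ref{energy}, Corollary \ref{ratios}, Theorem \ref{main} and \eqref{plus} remain true for $A\subset\mathbb C$.
\end{theorem}

\begin{proof}
Only the lemma needs a new argument. For each $a\in A$, number the elements of $A$ from $0$ to $n-1$ in order of distance from $a$, breaking ties arbitrarily. Let $\rho_a(b)$ be the number given to $b$, so that $\rho_a(a)=0$. Define the length of an ordered pair of distinct points $(a,a')$, $(b,b')$ to be $\rho_a(b)+\rho_{a'}(b')$. This is again an integer between $1$ and $2n$. At most $(d+1)n^2$ pairs have length $d$, so \eqref{pairs} holds.

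Let $\ell$ be a complex line containing at least two points of $A\times A$. From each of these points take one step, to another of them which is as close as possible in the Euclidean metric of $\mathbb C^2$. We claim that each coordinate contributes at most $6n$ to the total length of these steps.

A coordinate which is constant on $\ell$ contributes nothing. Otherwise, projection to that coordinate multiplies all distances on $\ell$ by the same positive factor. It therefore maps $\ell\cap(A\times A)$ bijectively onto a set $X\subset A$, and maps the steps to pairs $(x,x^*)$, where $x^*$ is a nearest element to $x$ in $X\setminus\{x\}$. Put
$$D_x:=\{z\in A:0<|z-x|\le|x^*-x|\},$$
so that $\rho_x(x^*)\le|D_x|$. If $z\in D_x\cap D_y$ for distinct $x,y\in X$, then $|x-y|\ge\max(|z-x|,|z-y|)$, and so the angle between $x-z$ and $y-z$ is at least $\pi/3$. Thus each $z\in A$ belongs to at most six of the sets $D_x$. It follows that $\sum_{x\in X}\rho_x(x^*)\le6n$, as claimed.

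Hence \eqref{steps} holds with $12n$ in place of $4n$, and the count in the last paragraph of the proof of Lemma \ref{energy} gives
\[
Q(A)\le\sum_{d=1}^{2n}3\cdot4dn^2\cdot\Big(\frac{12n}{d}\Big)^2\ll n^4\log n.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ER} G. Elekes and I. Z. Ruzsa, \emph{Few sums, many products}, Studia Sci. Math. Hungar. \textbf{40} (2003), 301--308.

\bibitem{FHZ} S. Fang, D. He and X. Zhu, \emph{Products of translates: bounds and constructions}, arXiv:2611.30174 (2026).

\bibitem{GK} L. Guth and N. H. Katz, \emph{On the Erd\H{o}s distinct distances problem in the plane}, Ann. of Math. (2) \textbf{181} (2015), 155--190.

\bibitem{J} T. G. F. Jones, \emph{New quantitative estimates on the incidence geometry and growth of finite sets}, PhD thesis, University of Bristol, 2013.

\bibitem{L} M. Lewko, \emph{A Szemer\'edi--Trotter theorem in arbitrary fields}, arXiv:2609.27023 (2026).

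\bibitem{MX} C. Miao and R. Xie, \emph{The Szemer\'edi--Trotter estimate in finite field with its applications}, arXiv:2609.35190 (2026).

\bibitem{RN} O. Roche-Newton, \emph{A short proof of a near-optimal cardinality estimate for the product of a sum set}, Proc. 31st International Symposium on Computational Geometry (2015); arXiv:1502.05560.

\bibitem{RR} O. Roche-Newton and M. Rudnev, \emph{On the Minkowski distances and products of sum sets}, Israel J. Math. \textbf{209} (2015), 507--526.

\bibitem{RS} M. Rudnev and S. Stevens, \emph{An update on the sum-product problem}, arXiv:2005.11145 (2020).

\bibitem{S} J. Solymosi, \emph{On sum-sets and product-sets of complex numbers}, J. Th\'eor. Nombres Bordeaux \textbf{17} (2005), 921--924.

\bibitem{SoT} J. Solymosi and G. Tardos, \emph{On the number of $k$-rich transformations}, Proc. 23rd Annual Symposium on Computational Geometry (2007), 227--231.

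\bibitem{SzT} E. Szemer\'edi and W. T. Trotter, \emph{Extremal problems in discrete geometry}, Combinatorica \textbf{3} (1983), 381--392.

\end{thebibliography}

\end{document}
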